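\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}

\title[Families with no equisingular projection]{Whitney regularity, $C^k$ triviality and the converse of Varchenko's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a Whitney regular family of isolated surface singularities in $\C^3$ which is not Zariski equisingular in any system of local coordinates. We show that this also happens for a bi-Lipschitz trivial family of isolated singularities in $\C^4$ and, for every finite $k$, for a $C^k$ trivial family of hypersurfaces.
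\end{abstract}

\maketitle

\section{Introduction}

A family of complex hypersurface germs is Zariski equisingular if it admits a corank one projection whose discriminant is a Zariski equisingular family in one variable less. The projections need not be linear, nor transverse to the tangent cone, and they may depend on the parameter.

In 1971, O. Zariski \cite{z3} put this notion side by side with topological triviality and with the Whitney conditions, and asked how the three are related. For plane curves they coincide \cite{z1,z2}. A. N. Varchenko \cite{var} proved that Zariski equisingularity implies topological triviality, whatever the projections. J.-P. Speder \cite{sp} proved that it implies the Whitney conditions when the projections are generic.

Two examples of J. Brian\c con and J.-P. Speder bear on the opposite implications. The family $z^5+ty^6z+y^7x+x^{15}$ is topologically trivial without being Whitney regular \cite{bs1}. The family $z^3+tx^4z+y^6+x^6$ is Whitney regular, but its generic discriminant is not equisingular \cite{bs2}. Neither disproves the converse of Varchenko's theorem, since both are Zariski equisingular: one projects the first along the $x$-axis and the second along the $y$-axis. I. Luengo \cite{lu} showed that even a transverse projection may be equisingular when the generic one is not. Under a metric hypothesis there is a positive result, due to W. Neumann and A. Pichon \cite{np}: a bi-Lipschitz trivial family of isolated singularities in $\C^3$ is Zariski equisingular for generic projections. See \cite{pa} for a survey.

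The problem treated here is whether a topologically trivial family, or at least a Whitney regular one, always has \emph{some} equisingular projection. As far as we know it had not been decided. We show that the answer is negative for the Whitney regular family of isolated surface singularities
$$(xz-y^2)^3+tx^6(xz-y^2)+x^9+z^9=0$$
(Theorem \ref{thm_whitney}). Stronger hypotheses do not help. There is a bi-Lipschitz trivial family of isolated singularities in $\C^4$ with no equisingular projection (Theorem \ref{thm_lip}), so the theorem of Neumann and Pichon does not extend to threefolds, however the coordinates are chosen. In view of the results quoted above, the dimensions $3$ and $4$ are the smallest possible. Finally, for every finite $k$ we give a $C^k$ trivial family in $\C^{k+8}$, with non-isolated singularities, which has no equisingular projection (Theorem \ref{thm_ck}). No such family exists for $k=\infty$.

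Section 2 fixes the terminology and states the theorems of Varchenko and Zariski that we need. Section 3 leads to Proposition \ref{pro_key}, an obstruction which can be tested in arbitrary coordinates. The three families are constructed in Section 4.

\section{Equisingular families}

\subsection{Regularity and triviality}

By a \textbf{family} in $\C^n$ we mean a reduced holomorphic germ $F(x,t)$ at the origin of $\C^n\times\C$ with $F(0,t)\equiv0$. We write $X:=\{F=0\}$, $X_0:=\{x:F(x,0)=0\}$ and $T:=\{0\}\times\C$. The vector of partial derivatives with respect to $x$ is $\nabla F$, and $\partial_v$ is the derivative in the direction $v$.

A family of isolated singularities is \textbf{Whitney regular} if $X\setminus T$ is smooth and $(X\setminus T,T)$ satisfies Whitney's condition (b). It suffices that, near the origin,
\begin{equation}\label{eq_w}
\nabla F\neq0\ \text{ for }x\ne0,\qquad |\partial_tF|\le C|x|\,|\nabla F|.
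\end{equation}
Indeed, this gives Verdier's condition (w), which implies (b) \cite{ve}.

A \textbf{trivialization} is a germ of homeomorphism $\Phi(x,t)=(\Phi_t(x),t)$ of $\C^n\times\C$ with $\Phi_0=\mathrm{id}$, $\Phi_t(0)=0$ and $\Phi(X_0\times\C)=X$. It is a \textbf{right trivialization} if $F\circ\Phi(x,t)=F(x,0)$. The family is \textbf{bi-Lipschitz trivial}, or \textbf{$C^k$ trivial}, if $\Phi$ can be taken bi-Lipschitz, or a $C^k$ diffeomorphism.

\begin{rem}\label{rem_flow}
Let $\eta(x,t)\in\C^n$ vanish on $T$ and be Lipschitz, or of class $C^k$ with $k\geq1$. Suppose that the flows of the real vector fields $(\eta,1)$ and $(i\eta,i)$ preserve $X$. Following the first for time $\operatorname{Re}t$ and then the second for time $\operatorname{Im}t$ gives a trivialization of the same class. It is a right trivialization if $\partial_tF+d_xF(\eta)=0$.
\end{rem}

\subsection{Zariski equisingularity}

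Holomorphic coordinates $(y_1,\dots,y_n,\tau)$ at the origin of $\C^n\times\C$ are \textbf{adapted} if $T=\{y=0\}$. We do not require $\tau=t$. After reparametrizing $\tau$, we always assume that $\tau=t$ on $T$. Then $(x,\tau)$ is also a system of coordinates, and $t=\tau+O(|x|)$.

\begin{dfn}\label{dfn_z}
The family is \textbf{Zariski equisingular} in the adapted coordinates $(y,\tau)$ if there are reduced Weierstrass polynomials $F_j(y_1,\dots,y_j,\tau)$ in $y_j$, for $1\le j\le n$, such that:
\begin{enumerate}
\item $X=\{F_n=0\}$;
\item $F_{j-1}$ has the same zeros as the discriminant of $F_j$, for $2\le j\le n$;
\item each $F_j$ either equals $1$ or vanishes on $\{y=0\}$, and $F_1$ is $1$ or $y_1$.
\end{enumerate}
By convention the discriminant of $1$ is $1$.
\end{dfn}

Any sequence of projections allowed in Zariski's recursive definition takes this form in suitable adapted coordinates.

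\begin{thm}[\cite{var}, see also \cite{pp}]\label{thm_var}
In the situation of Definition \ref{dfn_z} there is a germ of homeomorphism
$$\Psi(y,\tau)=\big(\psi_1(y_1,\tau),\psi_2(y_1,y_2,\tau),\dots,\psi_n(y,\tau),\tau\big),$$
whose inverse has the same triangular form, such that $\Psi(y,0)=(y,0)$, $\Psi(0,\tau)=(0,\tau)$ and $\Psi^{-1}(X)=\{(y,\tau):F_n(y,0)=0\}$.
\end{thm}

\begin{thm}[\cite{z1,z2}]\label{thm_zar}
\leavevmode
\begin{enumerate}
\item Let $G(u,s)$ be a reduced monic polynomial in $s$ with holomorphic coefficients. If the zero set $\Delta$ of its discriminant is smooth at $u_0\in\Delta$, then the number of distinct roots of $G(u,\cdot)$ is constant for $u\in\Delta$ near $u_0$.
\item In a Zariski equisingular family of plane curves, the multiplicity and the number of distinct tangent lines are constant.
\end{enumerate}
\end{thm}

\section{Preliminary results on projections}

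Throughout this section $n$ is $3$ or $4$, and adapted coordinates $(y,\tau)$ are fixed. The vector field $\xi:=\partial/\partial y_n$ is tangent to the levels of $\tau$. In the coordinates $(x,\tau)$ it reads
$$\xi=\partial_{v(\tau)}+O(|x|),$$
where $v(\tau)\in\C^n\setminus\{0\}$ is holomorphic in $\tau$. The parts of $y_1,y_2$ which are linear in $x$ define a linear projection $\rho_\tau:\PP^{n-1}\dashrightarrow\PP^1$. We set
$$\Gamma:=\{F=\xi F=\dots=\xi^{n-2}F=0\}.$$
This set does not change if $F$ or $\xi$ is multiplied by a unit. If the family is Zariski equisingular in the given coordinates, we also set $D:=\{F_2=0\}$. The slices of these sets by a level of $\tau$ are denoted by $\Gamma_\tau$ and $D_\tau$.

\begin{lem}\label{lem_D}
Suppose that the family is Zariski equisingular in the coordinates $(y,\tau)$.
\begin{enumerate}
\item Every point of $\PP^1$ has a neighborhood which, for all small $\tau$, contains at most one tangent line of $(D_\tau,0)$.
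\item For small $\tau$, the map $(y_1,y_2)$ sends every one-dimensional irreducible component of $(\Gamma_\tau,0)$ into $D_\tau$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We may assume $D\ne\emptyset$. By Theorem \ref{thm_zar}(2), the initial forms of the $F_2(\cdot,\tau)$ have constant degree, so they depend holomorphically on $\tau$, and they have a constant number of distinct roots in $\PP^1$. By continuity of roots, no root splits.

(2) The points of $\Gamma$ are the roots of $F_n$ of multiplicity at least $n-1$. This settles the case $n=3$. Let $n=4$, and suppose that a one-dimensional component is not sent into $D_\tau$. Choose a point $q$ on it which lies on no other component and at which $F_2\ne0$. Near the projection of $q$, the set $\Delta=\{F_3=0\}$ is the graph of a holomorphic function of $(y_1,y_2,\tau)$. By Theorem \ref{thm_zar}(1), no root of $F_4$ splits as we move in $\Delta$. So the root $q$ persists over the surface $\Delta_\tau$ with the same multiplicity, and $\Gamma_\tau$ has dimension $2$ at $q$. This is a contradiction.
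\end{proof}

To find components of $\Gamma_\tau$ we rescale near a cone. Let $g=(g_1,\dots,g_{n-2})$ be forms of degree $e$ defining a smooth complete intersection curve $\Sigma\subset\PP^{n-1}$. Given $p\in\Sigma$, choose a linear form $r$ which does not vanish at $p$, and a local parametrization $\gamma(u,W)$ of the affine hyperplane $\{r=1\}$ with
$$u\in\C,\qquad W\in\C^{n-2},\qquad g(\gamma(u,W))=W,\qquad [\gamma(u_0,0)]=p.$$
Thus $u$ is a local coordinate on $\Sigma$. Fix an integer $d\geq1$ and substitute
\begin{equation}\label{eq_chart}
x=z^d\gamma(u,zw),\qquad z\in\C,\quad w\in\C^{n-2}.
\end{equation}
Write $F=z^M\widetilde F(z,u,w,\tau)$, with $\widetilde F$ holomorphic and not divisible by $z$, and put
$$G:=\widetilde F|_{z=0},\qquad \delta:=\sum_{i=1}^{n-2}\big(\partial_{v(\tau)}g_i\big)(\gamma(u,0))\,\frac{\partial}{\partial w_i}.$$
For fixed $\tau$ we consider the following $n-1$ equations in the $n-1$ unknowns $(u,w)$:
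\begin{equation}\label{eq_sys}
G=\delta G=\dots=\delta^{n-2}G=0.
\end{equation}

\begin{lem}\label{lem_rescale}
If $(u_1,w_1)$ is an isolated solution of \eqref{eq_sys}, then $(\Gamma_\tau,0)$ has a one-dimensional irreducible component with tangent line $[\gamma(u_1,0)]\in\Sigma$.
\end{lem}

\begin{proof}
In the coordinates $(r,u,W)$ given by $x=r\gamma(u,W)$, the field $r\xi$ is holomorphic and tangent to $\{r=0\}$. Since $W=g/r^e$, we have
$$r\,\xi W=r^{1-e}\,\xi g-eW\,\xi r,$$
which equals $(\partial_{v(\tau)}g)(\gamma(u,0))$ when $r=0$ and $W=0$. Now put $r=z^d$ and $W=zw$. The field $\widetilde\xi:=zr\xi$ is holomorphic in $(z,u,w)$ and tangent to $\{z=0\}$, and its restriction to $\{z=0\}$ is $\delta$.

Let $Z:=\{\widetilde F=\widetilde\xi\widetilde F=\dots=\widetilde\xi^{\,n-2}\widetilde F=0\}$. It is defined by $n-1$ equations in $n$ variables, and $Z\cap\{z=0\}$ is given by \eqref{eq_sys}. Hence the germ of $Z$ at $(0,u_1,w_1)$ has pure dimension one and no component in $\{z=0\}$. For $z\ne0$ the map \eqref{eq_chart} is locally biholomorphic and identifies $Z$ with $\Gamma_\tau$. The image of any branch of $Z$ is the required component.
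\end{proof}

Say that $p\in\Sigma$ is \textbf{ordinary} if $\rho_0$ is defined at $p$ and $\rho_0|_\Sigma$ is unramified at $p$. The other points are the zeros of the Wronskian of the two linear forms defining $\rho_0$. This is a section of $K_\Sigma\otimes\mathcal O(2)$, and it is nonzero if $\Sigma$ lies in no hyperplane. In that case
\begin{equation}\label{eq_ord}
\#\{p\in\Sigma: p\text{ is not ordinary}\}\le \deg K_\Sigma+2\deg\Sigma .
\end{equation}
This bound does not depend on the coordinates, which is why the next obstruction can be applied to all of them.

\begin{pro}\label{pro_key}
Let $p$ be ordinary. Suppose that for all small $\tau\ne0$ the system \eqref{eq_sys} has two isolated solutions whose $u$-coordinates $u_+(\tau)$ and $u_-(\tau)$ are distinct and tend to $u_0$ as $\tau\to0$. Then the family is not Zariski equisingular in the coordinates $(y,\tau)$.
\end{pro}

\begin{proof}
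Suppose that it is. For small $\tau$, the map $\rho_\tau$ is defined and injective on a fixed neighborhood of $p$ in $\Sigma$. So the two points $\rho_\tau([\gamma(u_\pm(\tau),0)])$ are distinct, and both tend to $\rho_0(p)$. By Lemmas \ref{lem_rescale} and \ref{lem_D}(2), they are tangent lines of $(D_\tau,0)$. This contradicts Lemma \ref{lem_D}(1).
\end{proof}

\section{Families with no equisingular projection}

\subsection{Whitney regularity}

The surfaces of \cite{bs2} consist of three sheets lying close to a plane, and their triple branch lines split when $t\neq0$. A projection parallel to the plane does not see this. We keep the splitting, but replace the plane with a quadratic cone.

\begin{thm}\label{thm_whitney}
Let $Q:=x_1x_3-x_2^2$. Then
$$F:=Q^3+t\,x_1^6\,Q+x_1^9+x_3^9$$
is a Whitney regular family of isolated singularities in $\C^3$ which is not Zariski equisingular in any adapted coordinates.
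\end{thm}

\begin{proof}
We first check \eqref{eq_w}. With $A:=x_1^6$ and $B:=x_1^9+x_3^9$ we have
$$\partial_tF=AQ,\qquad d_xF=3Q^2\,dQ+tA\,dQ+tQ\,dA+dB.$$
Fix a large constant $K$.

\emph{Case 1: $|Q|\ge K|x|^3$.} The term $3Q^2dQ$ has norm at least $c|Q|^2|x|$ for some $c>0$, and it dominates the other three. So $|\nabla F|\ge\frac c2|Q|^2|x|$, while $|\partial_tF|\le|Q|^2|x|^3/K$.

\emph{Case 2: $|Q|\le K|x|^3$.} On the cone $\{Q=0\}$, parametrized by $(s^2,su,u^2)$, the function $B$ becomes $s^{18}+u^{18}$. Hence $dQ$ and $dB$ are independent on this cone away from $0$. For small $x\neq 0$ the point $x/|x|$ is close to the cone, so there is a unit vector $\theta$ with $dQ(\theta)=0$ and $|dB(\theta)|\ge c'|x|^8$, where $c'>0$ is a constant. As $|tQ\,dA|\le6K|t||x|^8$, we get $|\nabla F|\ge\frac{c'}2|x|^8$ for small $t$, while $|\partial_tF|\le K|x|^9$.

This proves \eqref{eq_w}. Now fix any adapted coordinates. We apply Section 3 with $g=Q$, $\gamma(u,W)=(1,u,u^2+W)$ and $d=1$. Then $Q=z^3w$ and $t=\tau+O(z)$, so that
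$$G=w^3+\tau w+1+u^{18},\qquad \delta=q_\tau(u)\frac{\partial}{\partial w},$$
where $q_\tau(u)=v_1(\tau)u^2-2v_2(\tau)u+v_3(\tau)$. The polynomial $q_0$ is nonzero, so it has at most two roots. By \eqref{eq_ord}, at most two points of the conic $\Sigma$ are not ordinary. Therefore one of the eighteen roots $u_0$ of $1+u^{18}$ is an ordinary point with $q_0(u_0)\ne0$.

For $u$ near $u_0$ and $\tau$ small, the system \eqref{eq_sys} is equivalent to
$$3w^2=-\tau,\qquad 1+u^{18}=-\tfrac23\,\tau w.$$
For $\tau\ne0$ it has exactly two solutions. Their $u$-coordinates are distinct and tend to $u_0$. Proposition \ref{pro_key} applies.
\end{proof}

\subsection{Bi-Lipschitz triviality}

In the next family the sections transverse to $\Sigma$ are, after rescaling, smooth affine plane curves. What splits is a degenerate flex of these curves, and this does not affect their Lipschitz geometry. In this subsection $d:=300$.

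\begin{lem}\label{lem_form}
There is a family $P_t=P_0+tR$ of binary forms of degree $d$, with $P_0$ squarefree, which has the following property. For each $j\in\{1,\dots,60\}$ we have $P_0(1,j)\ne0$, and for small $t\neq0$ there are numbers $s_\pm(t)$ and $\lambda_\pm(t)$ such that:
\begin{enumerate}
\item $s_\pm(t)\to j$ and $\lambda_\pm(t)\to j-1$ as $t\to0$, and $\lambda_+(t)\ne\lambda_-(t)$;
\item if $a\ne0$ and $b/a$ is near $j$, then the equations
$$(\partial_a+\lambda\partial_b)P_t(a,b)=(\partial_a+\lambda\partial_b)^2P_t(a,b)=0$$
hold exactly when $(b/a,\lambda)$ is $(s_+(t),\lambda_+(t))$ or $(s_-(t),\lambda_-(t))$.
\end{enumerate}
\end{lem}

\begin{proof}
By Hermite interpolation there are polynomials $p_1(s),p_2(s)$ of degree less than $d$ such that, for each $j$ and with $\sigma=s-j$,
$$p_1\equiv(1+\sigma+\sigma^4)^d,\qquad p_2\equiv d\,\sigma^2(1+\sigma+\sigma^4)^{d-1}\pmod{\sigma^5}.$$
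Define $P_t$ by
$$P_t(1,s):=p_1(s)+c\prod_{j=1}^{60}(s-j)^5+t\,p_2(s).$$
Since $p_1(j)\ne0$ for all $j$, the form $P_0$ is squarefree for general $c$.

Near $s=j$, the polynomial $P_t(1,s)$ has the holomorphic $d$-th root
$$\phi_t(s)=1+\sigma+t\sigma^2+\sigma^4\big(1+O(|\sigma|+|t|)\big).$$
Thus $P_t=H^d$ with $H(a,b)=a\phi_t(b/a)\ne0$, and the equations in (2) are equivalent to the same equations for $H$. With $s=b/a$ these read
$$\phi_t+(\lambda-s)\phi_t'=0,\qquad (\lambda-s)^2\phi_t''=0.$$
Equivalently, $\phi_t''(s)=0$ and $\lambda=\Lambda_t(s)$, where $\Lambda_t:=s-\phi_t/\phi_t'$.

We have $\phi_t''=2t+12\sigma^2U(\sigma,t)$ with $U$ holomorphic and $U(0,0)=1$. So for small $t\ne0$ the function $\phi_t''$ has exactly two zeros $s_+\neq s_-$ near $j$. Put $\lambda_\pm:=\Lambda_t(s_\pm)$; these tend to $\Lambda_0(j)=j-1$. Finally,
$$\Lambda_t'=\frac{\phi_t\phi_t''}{(\phi_t')^2}=(12+o(1))(s-s_+)(s-s_-)$$
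as $(s,t)\to(j,0)$. Integrating from $s_-$ to $s_+$ gives
$$\lambda_+-\lambda_-=-(2+o(1))(s_+-s_-)^3\ne0.\qedhere$$
\end{proof}

Take a general pencil of cubic forms on $\C^4$. Its base locus $\Sigma\subset\PP^3$ is a smooth connected complete intersection, with $\deg\Sigma=9$ and $\deg K_\Sigma=18$, and it lies on no quadric. The cubics annihilated by some $\partial_v$, $v\ne0$, form a set of codimension $7$, so no nonzero member of the pencil is of this kind. Only finitely many surfaces of the pencil are singular. We choose a basis $g=(g_1,g_2)$ such that the surface $\{\ell\circ g=0\}$ is smooth for each linear factor $\ell$ of $P_0$.

For $v\ne0$ the rational function $\partial_vg_2/\partial_vg_1$ on $\Sigma$ is well defined and nonconstant. Otherwise a quadric $\partial_v(\alpha g_1+\beta g_2)$ with $(\alpha,\beta)\neq0$ would vanish on $\Sigma$, and hence be zero. Consequently the set
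$$S(v):=\Big\{p\in\Sigma:\ \partial_vg_1(p)\ne0,\ \ \frac{\partial_vg_2}{\partial_vg_1}(p)\in\{0,1,\dots,59\}\Big\}$$
is finite. The function takes every value and $\partial_vg_1$ has at most $18$ zeros on $\Sigma$, so
\begin{equation}\label{eq_S}
\#S(v)\ge42.
\end{equation}

\begin{lem}\label{lem_h}
For a general form $h$ of degree $3d+1$, the surface $\{h=0\}$ is transverse to $\Sigma$, and for every $v\ne0$ it contains at most three points of $S(v)$.
\end{lem}

\begin{proof}
Transversality follows from Bertini's theorem. The tuples consisting of a point $[v]\in\PP^3$ and four distinct points of $S(v)$ form a constructible set of dimension at most $3$. Vanishing at four distinct points imposes four independent conditions on forms of degree at least $3$. So the forms which violate the second assertion lie in a proper subvariety.
\end{proof}

The vector field in the next proof is of the kind used by Fernandes and Ruas \cite{fr} for weighted homogeneous germs.

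\begin{thm}\label{thm_lip}
With $P_t$, $g$ and $h$ as above,
$$F:=P_t(g_1,g_2)+h$$
is a family of isolated singularities in $\C^4$ which has a bi-Lipschitz right trivialization and is not Zariski equisingular in any adapted coordinates.
\end{thm}

\begin{proof}
Let $\widehat\Sigma:=g^{-1}(0)\setminus\{0\}$. The differentials $dg_1,dg_2,dh$ are independent along $\widehat\Sigma$: use Euler's identity where $h\ne0$, and transversality where $h=0$. They stay independent on an open cone $V\supset\widehat\Sigma$. In particular $\nabla F\ne0$ on $V$. Choose smooth vector fields $e_1,e_2$ on $V$, positively homogeneous of degree $-2$, such that $dh(e_i)=0$ and $dg(e_1),dg(e_2)$ is the standard basis of $\C^2$.

For small $t$ the form $P_t$ is squarefree. The field
$$\zeta:=-R\,\frac{\overline{\nabla P_t}}{|\nabla P_t|^2}$$
on $\C^2$ is therefore smooth away from $0$ and positively homogeneous of degree $1$. Extended by zero, it is locally Lipschitz in $(a,b,t)$. Put
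$$\eta_1:=\zeta_1(g,t)\,e_1+\zeta_2(g,t)\,e_2.$$
This field is locally Lipschitz on $V$ and positively homogeneous of degree $1$ in $x$, and $d_xF(\eta_1)=-R\circ g=-\partial_tF$.

The form $P_0\circ g$ has no critical point outside $g^{-1}(0)$. Indeed, a critical point is a zero, and at a zero outside $g^{-1}(0)$ exactly one of the smooth factors $\ell\circ g$ vanishes. Recall that $\deg h>3d$. On a closed cone disjoint from $\widehat\Sigma$, and for $x$ and $t$ small, $\nabla F$ is thus $|x|^{3d-1}$ times a nowhere vanishing smooth function of $(x/|x|,|x|,t)$. It follows that the singularities are isolated. It also follows that, on such a cone,
$$\eta_2:=-\partial_tF\,\frac{\overline{\nabla F}}{|\nabla F|^2}$$
is $|x|$ times a smooth function of $(x/|x|,|x|,t)$.

Let $\chi$ be a smooth function of $x/|x|$, supported in $V$ and equal to $1$ near $\widehat\Sigma$. The field $\eta:=\chi\eta_1+(1-\chi)\eta_2$ is $|x|$ times a Lipschitz function of $(x/|x|,|x|,t)$. So it is Lipschitz and vanishes on $T$. Since $\partial_tF+d_xF(\eta)=0$, Remark \ref{rem_flow} gives a bi-Lipschitz right trivialization.

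Now fix any adapted coordinates. By \eqref{eq_ord}, at most $36$ points of $\Sigma$ are not ordinary. By \eqref{eq_S} and Lemma \ref{lem_h}, there is an ordinary point $p\in S(v(0))$ with $h(p)\ne0$. Apply \eqref{eq_chart} at $p$, with $w=(a,b)$. Then $g=z^{3d+1}(a,b)$, both terms of $F$ are divisible by $z^{d(3d+1)}$, and
$$G=P_\tau(a,b)+h(\gamma(u,0)),\qquad \delta=\alpha_\tau(u)\big(\partial_a+\kappa_\tau(u)\partial_b\big).$$
Here $\alpha_\tau$ and $\kappa_\tau$ are the values at $\gamma(u,0)$ of $\partial_{v(\tau)}g_1$ and $\partial_{v(\tau)}g_2/\partial_{v(\tau)}g_1$. We have $\alpha_0(u_0)\ne0$, the function $\kappa_0$ is nonconstant, and $\kappa_0(u_0)=j-1$ for some $j\in\{1,\dots,60\}$.

Let $\tau\ne0$ be small. By Lemma \ref{lem_form}, the solutions of \eqref{eq_sys} with $u$ near $u_0$, $a\neq0$ and $b/a$ near $j$ are given by
$$\kappa_\tau(u)=\lambda_\pm(\tau),\qquad b=s_\pm(\tau)\,a,\qquad a^dP_\tau(1,s_\pm(\tau))=-h(\gamma(u,0)).$$
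All of them are isolated. By Hurwitz's theorem the first equation has, for each sign, a solution $u_\pm(\tau)$ tending to $u_0$, and the other two equations can then be solved. Since $\lambda_+(\tau)\ne\lambda_-(\tau)$, we have $u_+(\tau)\ne u_-(\tau)$. Proposition \ref{pro_key} applies.
\end{proof}

\subsection{Triviality of class $C^k$}

Here the obstruction comes from Theorem \ref{thm_var}, and it already appears at the first projection. Fix $k\ge1$ and put
$$m:=k+1,\qquad N:=k+3,\qquad n:=N+5,\qquad e:=2n.$$
On $\C^3$, with coordinates $(a,b,c)$, consider the linear forms $\ell_j:=b-\lambda_ja+\mu_jc$ for $1\le j\le N$. We take the constants $\lambda_j,\mu_j$ general, so that the $\lambda_j$ are distinct and any three of the $2N$ forms in
$$\mathcal L:=\{\ell_j,\ \ell_j+c\ :\ 1\le j\le N\}$$
are independent. The $N$ lines $\{\ell_j=\ell_j+c=0\}$ lie in the plane $\{c=0\}$. We bend the first one out of this plane by setting
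$$P_t:=\ell_1\,(\ell_1+c+ta^m)\prod_{j=2}^N\ell_j(\ell_j+c).$$
We shall pull $P_t$ back by a map so curved that every projection has fibres with contact of order $N$ with the preimage of the plane.

\begin{lem}\label{lem_g}
A general triple $g=(g_1,g_2,g_3)$ of forms of degree $e$ on $\C^n$ has the following properties.
\begin{enumerate}
\item Any one, two or three of the forms $\ell\circ g$, $\ell\in\mathcal L$, define a smooth complete intersection in $\PP^{n-1}$.
\item For every $v\in\C^n\setminus\{0\}$ and every $j$, the common zero set in $\C^n$ of the $n-2$ forms
$$g_1,\quad g_2,\quad g_3,\quad \partial_vg_3,\quad\dots,\quad\partial_v^{N-1}g_3,\quad \partial_v(g_2-\lambda_jg_1)$$
has dimension $2$.
\end{enumerate}
\end{lem}

\begin{proof}
Assertion (1) is Bertini's theorem. For (2), fix $v$, $j$ and a hyperplane $H\not\ni v$. Restricting the $n-2$ forms to $H$ defines a surjective linear map from the space of triples $g$ to the space of all $(n-2)$-tuples of forms on $H$ of the corresponding degrees. These degrees are at least $e-N+1$.

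Suppose that the zero set in $\C^n$ has dimension greater than $2$. Then the zero set in $H$ has dimension greater than $1$. So there is a first restricted form which vanishes on a component of the zero set of its predecessors, and this component is a cone of dimension at least $2$. Vanishing on such a cone imposes at least $\nu+1$ conditions on forms of degree $\nu$. The triples which fail for the given $v$ and $j$ thus have codimension at least $e-N+2>n-1$. Their union over all $[v]\in\PP^{n-1}$ and all $j$ lies in a proper subvariety.
\end{proof}

Fix such a $g$ and let $F:=P_t\circ g$. Near the origin, $X$ is the union of $2N$ hypersurfaces $X^1,\dots,X^{2N}$, one for each factor of $P_t$. By Lemma \ref{lem_g}(1) they are smooth outside $T$, since $tg_1^m$ has order greater than $e$ in $x$.

\begin{lem}\label{lem_ck}
The family $F$ is $C^k$ trivial.
\end{lem}

\begin{proof}
Put $\varphi_t:=\ell_1+c+ta^m$. We first construct a field $\zeta$ near $0\in\C^3$ such that $\partial_t+\zeta$ is tangent to the zero set of each factor of $P_t$.

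On a small open cone around a direction where $\varphi_0\ne0$, the function $\varphi_t$ has no zeros near the origin, and we take the zero field. On a small open cone around a direction where $\varphi_0=0$, at most one other form $\ell\in\mathcal L$ has zeros. Choose a vector $\theta$ with $\varphi_0(\theta)=1$ and $\ell(\theta)=0$, and take
\begin{equation}\label{eq_field}
-\frac{a^m}{d\varphi_t(\theta)}\,\theta .
\end{equation}
Glue these fields by a partition of unity which is positively homogeneous of degree $0$. The derivatives of order $i$ of the resulting field $\zeta$ are $O(|(a,b,c)|^{m-i})$, so $\zeta$ is of class $C^k$.

We now work on small open cones in $\C^n$. Around a direction where $g=0$, the map $g$ is a submersion. There we apply to $\zeta(g(x),t)$ a smooth complex linear right inverse of $dg$ which is positively homogeneous of degree $1-e$. Around any other direction, at most two of the forms $\ell\circ g$ vanish, and they have independent differentials. There we repeat the construction above, with $g_1$ and $\varphi_t\circ g$ in place of $a$ and $\varphi_t$ in \eqref{eq_field}, and with $\theta$ a smooth field which is positively homogeneous of degree $1-e$.

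Gluing as before, we get a field $\eta$ of class $C^k$ outside $T$ such that $\partial_t+\eta$ is tangent to every $X^i$. Its derivatives of order $i\le k$ are $O(|x|^{em+1-e-i})$, and $em+1-e-i\ge1$. So $\eta$ extends by zero to a $C^k$ field, and Remark \ref{rem_flow} applies.
\end{proof}

Intersecting the hypersurfaces $X^i$ in pairs gives the sets
$$Y_1:=\{\ell_1\circ g=g_3+tg_1^m=0\},\qquad Y_j:=\{\ell_j\circ g=g_3=0\}\quad(2\le j\le N).$$
Any two of them meet exactly in $Y:=g^{-1}(0)\times\C$.

Fix adapted coordinates $(y,\tau)$. We call the integral curves of $\xi=\partial/\partial y_n$ \textbf{fibres}. A point $p\in Y\setminus T$ is \textbf{special} if:
\begin{itemize}
\item[(a)] the fibre through $p$ is transverse at $p$ to every $X^i$;
\item[(b)] arbitrarily close to $p$ there are points $q_j\in Y_j\setminus Y$, $1\le j\le N$, which all lie on one fibre.
\end{itemize}

\begin{pro}\label{pro_special}
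The special points lie in $\{t=0\}$, and they accumulate at the origin.
\end{pro}

\begin{proof}
Write $\omega:=(y_1,\dots,y_{n-1},\tau)\in\C^n$ and $s:=y_n$, so that the fibres are the levels of $\omega$.

Let $p$ be special. Take points $q_j=(\omega,s_j)$ as in (b), and put $\varepsilon:=|g(q_1)|>0$. The constants below are uniform as the $q_j$ tend to $p$. By (a), the derivative of $\ell_j\circ g$ with respect to $s$ does not vanish at $p$. Since $\ell_j\circ g$ vanishes at $q_j$,
$$|s_1-s_j|\le C_1|\ell_j(g(q_1))|\le C_2\,\varepsilon.$$
The points $q_2,\dots,q_N$ are distinct, because they lie outside $Y$, and $g_3$ vanishes at each of them. Hence
$$|g_3(q_1)|\le C_3\prod_{j=2}^N|s_1-s_j|\le C_4\,\varepsilon^{N-1}=C_4\,\varepsilon^{m+1}.$$
On $Y_1$ we have $g_3=-tg_1^m$ and $g_2=\lambda_1g_1-\mu_1g_3$. So $\varepsilon\le C_5|g_1(q_1)|$, and therefore $|t(q_1)|\le C_6\,\varepsilon$. Letting $q_1\to p$ gives $t(p)=0$.

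We turn to the second assertion. Let $v$ be the $x$-component of $\xi(0)$ in the coordinates $(x,t)$. It is nonzero because $\xi(0)$ is not tangent to $T$. Consider the germ
$$Z:=\{t=0,\ g_1=g_2=g_3=\xi g_3=\dots=\xi^{N-1}g_3=0\}.$$
All its components have dimension at least $n-N-2=3$. On $\{t=0\}$, each function $\xi^ig_l$ equals $\partial_v^ig_l$ plus terms of higher order. The dimension of an analytic germ is at most that of the zero set of the initial forms of its equations. By Lemma \ref{lem_g}(2), each set
$$Z_j:=Z\cap\{\xi(g_2-\lambda_jg_1)=0\}$$
thus has dimension at most $2$ at the origin. It follows that $Z$ has pure dimension $3$, and that there are points $p\in Z\setminus\bigcup_jZ_j$ arbitrarily close to the origin. We show that they are special.

At such a point $g=0$ and $\xi g_3=0$. So the derivative along $\xi$ of either factor in the $j$-th pair of factors of $F$ is $\xi(g_2-\lambda_jg_1)(p)\neq0$. This gives (a), and also $p\notin T$.

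In particular, near $p$ the hypersurface $\{\ell_j\circ g=0\}$ is a holomorphic graph $s=s_j(\omega)$. Apply Weierstrass division to $g_3$, with divisor $\prod_{j=1}^N(s-s_j(\omega))$. Let $E$ be the set of $\omega$ for which the $N$ coefficients of the remainder vanish and $t(\omega,s_1(\omega))=0$. It contains $\omega(p)$, because $t(p)=0$ and $g_3$ vanishes to order at least $N$ at $p$ along the fibre. Its dimension at $\omega(p)$ is at least $n-N-1=4$.

For $\omega\in E$, the point $q_j:=(\omega,s_j(\omega))$ lies in $Y_j$ for every $j$. Suppose that one of these points lies in $Y$. Then all the $\ell_i\circ g$ vanish there, so all the $q_i$ coincide. By the definition of $E$, their common value belongs to $Z$. As $\dim Z=3$, this happens only for $\omega$ in an analytic set of dimension at most $3$. Taking $\omega\in E$ outside this set and close to $\omega(p)$ gives (b).
\end{proof}

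\begin{thm}\label{thm_ck}
For every integer $k\ge1$ there is a $C^k$ trivial polynomial family of hypersurfaces in $\C^{k+8}$ which is not Zariski equisingular in any adapted coordinates.
\end{thm}

\begin{proof}
The family $F=P_t\circ g$ is $C^k$ trivial by Lemma \ref{lem_ck}. Suppose that it is Zariski equisingular in some coordinates $(y,\tau)$, and let $\Psi$ be given by Theorem \ref{thm_var}. For small $\sigma\in\C$ define a homeomorphism $\Theta_\sigma$, on a fixed neighborhood of the origin, by
$$\Theta_\sigma(\Psi(y,\tau)):=\Psi(y,\tau+\sigma).$$
It depends continuously on $\sigma$, preserves $X$ and $T$, and sends fibres to fibres. It sends the origin to the point of $T$ where $t=\sigma$.

We claim that $\Theta_\sigma$ preserves each $X^i$. At a point lying on exactly one $X^i$, the set $X$ is smooth. At a point lying on several, $X$ is not a topological manifold, since it is locally disconnected by a subset of real codimension two. So if $q$ lies on $X^i$ only, the path $\sigma\mapsto\Theta_\sigma(q)$ never meets two of the hypersurfaces at once, and it stays in $X^i$. Such points are dense in $X^i$, which proves the claim.

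Consequently $\Theta_\sigma$ preserves $Y$, each $Y_j$, and condition (b). Condition (a) says that the fibres close to $p$ meet each $X^i$ exactly once near $p$, so it is preserved too. Thus $\Theta_\sigma$ sends special points to special points. By Proposition \ref{pro_special} the special points accumulate at the origin, and hence at $\Theta_\sigma(0)$. For $\sigma\ne0$ this is impossible, because they all lie in $\{t=0\}$.
\end{proof}

\begin{rem}
One cannot take $k=\infty$, for a well-known reason (compare \cite{ep}). A $C^\infty$ trivialization gives a smooth $\eta$, vanishing on $T$, with $\partial_tF+d_xF(\eta)=0$ on $X$. Let $\widehat\eta$ be the holomorphic part of the Taylor series of $\eta$ at $0$. The series $\partial_tF+d_xF(\widehat\eta)$ vanishes along every holomorphic arc in $(X,0)$, so it is a multiple of $F$. By faithful flatness of completion, $\widehat\eta$ can be replaced by a convergent field vanishing on $T$. The family is then analytically trivial, hence Zariski equisingular.
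\end{rem}

\begin{thebibliography}{99}

\bibitem{bs1}
J.~Brian\c con and J.-P. Speder, \emph{La trivialit\'e topologique n'implique pas les conditions de Whitney}, C. R. Acad. Sci. Paris S\'er. A \textbf{280} (1975), 365--367.

\bibitem{bs2}
J.~Brian\c con and J.-P. Speder, \emph{Familles \'equisinguli\`eres de surfaces \`a singularit\'e isol\'ee}, C. R. Acad. Sci. Paris S\'er. A \textbf{280} (1975), 1013--1016.

\bibitem{ep}
R.~Ephraim, \emph{$C^\infty$ and analytic equivalence of singularities}, Rice Univ. Studies \textbf{59} (1973), 11--32.

\bibitem{fr}
A.~Fernandes and M.~A.~S. Ruas, \emph{Bilipschitz determinacy of quasihomogeneous germs}, Glasgow Math. J. \textbf{46} (2004), 77--82.

\bibitem{lu}
I.~Luengo, \emph{A counterexample to a conjecture of Zariski}, Math. Ann. \textbf{267} (1984), 487--494.

\bibitem{np}
W.~D. Neumann and A.~Pichon, \emph{Lipschitz geometry of complex surfaces: analytic invariants and equisingularity}, arXiv:1211.4897.

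\bibitem{pa}
A.~Parusi\'nski, \emph{Algebro-geometric equisingularity of Zariski}, Handbook of Geometry and Topology of Singularities II, Springer, Cham, 2021, pp.~177--222.

\bibitem{pp}
A.~Parusi\'nski and L.~P\u aunescu, \emph{Arc-wise analytic stratification, Whitney fibering conjecture and Zariski equisingularity}, Adv. Math. \textbf{309} (2017), 254--305.

\bibitem{sp}
J.-P. Speder, \emph{\'Equisingularit\'e et conditions de Whitney}, Amer. J. Math. \textbf{97} (1975), 571--588.

\bibitem{var}
A.~N. Varchenko, \emph{The relation between topological and algebro-geometric equisingularities according to Zariski}, Funct. Anal. Appl. \textbf{7} (1973), 87--90.

\bibitem{ve}
J.-L. Verdier, \emph{Stratifications de Whitney et th\'eor\`eme de Bertini--Sard}, Invent. Math. \textbf{36} (1976), 295--312.

\bibitem{z1}
O.~Zariski, \emph{Studies in equisingularity I. Equivalent singularities of plane algebroid curves}, Amer. J. Math. \textbf{87} (1965), 507--536.

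\bibitem{z2}
O.~Zariski, \emph{Studies in equisingularity II. Equisingularity in codimension $1$ (and characteristic zero)}, Amer. J. Math. \textbf{87} (1965), 972--1006.

\bibitem{z3}
O.~Zariski, \emph{Some open questions in the theory of singularities}, Bull. Amer. Math. Soc. \textbf{77} (1971), 481--491.

\end{thebibliography}

\end{document}
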